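\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assertion}[theorem]{Assertion}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\IN}{\mathit{IN}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\sm}{\setminus}

\begin{document}

\title[The Edge-Flame Theorem below $\aleph_\omega$]{The Edge-Flame Theorem for Connectivities below $\aleph_\omega$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove the Erd\H{o}s--Menger form of Lov\'asz's flame theorem, for edge-disjoint paths, in every rooted digraph whose local connectivities from the root are smaller than $\aleph_\omega$. Such a digraph has a spanning subdigraph in which the edges entering any vertex $x$ are the last edges of edge-disjoint paths from the root that are ``orthogonal'' to a cut of the original digraph. The numbers of vertices and edges are unrestricted. The main tool is a refinement of the principle that a loose web is linkable: it suffices to exclude those waves that pass through each vertex only a small number of times.
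\end{abstract}

\maketitle

\section{Introduction}

In 1973 Lov\'asz \cite{lovasz} determined how many edges are needed to preserve all the connectivities from one vertex of a digraph:

\begin{theorem}\label{lov}
Every finite digraph $D$ with a root $r$ has a spanning subdigraph $L$ such that, for every vertex $x\ne r$, the in-degree of $x$ in $L$ equals the maximum number of edge-disjoint $r$--$x$ paths, both in $L$ and in $D$.
\end{theorem}

For infinite digraphs an equality of cardinals says little. As in the infinite Menger theorem \cite{ab}, one asks for complementary slackness instead. A set of edge-disjoint $r$--$x$ paths is \emph{orthogonal} to an $r$--$x$ cut if the cut consists of exactly one edge from each path. A spanning subdigraph $L$ of $D$ is \emph{large} if for every $x\neq r$ it contains such a set of paths orthogonal to a cut of $D$. A vertex $x$ is \emph{linked} in $L$ if the edges of $L$ entering $x$ are the last edges of edge-disjoint $r$--$x$ paths in $L$, and $L$ is a \emph{flame} if every $x\ne r$ is linked in it. The following problem goes back to Jo\'o \cite{joo}.

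\begin{conjecture}\label{conj}
Every rooted digraph contains a large flame.
\end{conjecture}

The analogue for internally disjoint paths, which follows from Conjecture~\ref{conj} by splitting vertices, was proved for countable digraphs by Jo\'o \cite{joo}. This was strengthened by Erde, Gollin and Jo\'o \cite{egj}, and extended to digraphs of size $\aleph_1$ by Gut and Jo\'o \cite{gj}. The edge version is posed in \cite[Question 1.5]{gj} as open even for countable digraphs. Jo\'o and Tao \cite{jt} proved it for acyclic digraphs without backward-infinite paths; see also \cite{jj} for the structure of infinite flames. Our main result is:

\begin{theorem}\label{main}
Every rooted digraph has a large spanning subdigraph in which every vertex whose edge-connectivity from the root is smaller than $\aleph_\omega$ is linked.
\end{theorem}

Thus Conjecture~\ref{conj} holds for digraphs of any size whose local connectivities are below $\aleph_\omega$, and in particular for all digraphs with at most $\aleph_n$ edges, for any finite $n$. The case $n=0$ answers the question of Gut and Jo\'o. We do not settle the conjecture for connectivities $\aleph_\omega$ and above.

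We follow the scheme by which Aharoni, Berger, Georgakopoulos, Perlstein and Spr\"ussel \cite{mfmc}, building on \cite{ab}, proved the Max-Flow Min-Cut theorem for countable networks: take a maximal wave, note that the quotient by it is loose, and show that loose implies linkable. Here the waves, which following \cite{joo} we call \emph{bubbles}, justify the deletion of edges. We need one for every vertex, and they must not destroy each other. The difficulty of the edge version is that a single wave may use many of the edges entering another vertex. We therefore run the scheme with \emph{thin} waves only. The heart of the paper is the proof that the absence of thin waves already implies linkability (Sections~\ref{sec:count} and~\ref{sec:uncount}). Theorem~\ref{main} is deduced in Sections~\ref{sec:level} and~\ref{sec:main}.

\section{Definitions and Notation}\label{sec:defs}

Digraphs may have parallel edges. Each digraph $D=(V,E)$ has a root $r$. Loops and edges entering $r$ are irrelevant, and are discarded whenever they occur. For $X\subseteq V$ we write $\IN_D(X)$, or $\IN(X)$, for the set of edges with head in $X$ and tail outside $X$; these edges \emph{enter} $X$.

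Let $x\ne r$ be a vertex. An \emph{$x$-set} is a set $X\subseteq V$ with $x\in X$ and $r\notin X$, and the $r$--$x$ \emph{cuts} are the sets $\IN(X)$ for $x$-sets $X$. The least size of such a cut is the \emph{connectivity} $\kappa_D(x)$. For an $x$-set $X$, the \emph{quotient} $D/X$ is obtained by deleting all edges with tail in $X$ and contracting $X$ to $x$. We identify the $x$-sets of $D/X$ with the $x$-sets of $D$ that contain $X$.

A \emph{trail} is a directed walk without repeated edges; it is finite unless stated otherwise. An \emph{$x$-trail} is a trail with at least one edge that ends at $x$ and does not visit $x$ earlier. A \emph{fan} (to $x$) is a set of edge-disjoint $x$-trails. It is a fan \emph{from $H$} if all its trails start in $H$. Here and below, a set $H$ of starting vertices always contains $r$ and not $x$. An \emph{$H$-linkage} is a fan from $H$ that uses all edges of $\IN(x)$, and a \emph{linkage} is an $\{r\}$-linkage. A set $J\subseteq \IN(x)$ is \emph{linkable} if it is the set of last edges of a fan from $r$. An $x$-trail from $r$ contains an $r$--$x$ path with the same last edge, so $x$ is linked if and only if there is a linkage.

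\begin{definition}
An $x$-set $X$ is a \emph{bubble} (for $x$) if there is a fan whose set of first edges is $\IN(X)$. Such a fan is said to \emph{span} $X$. The bubble $\{x\}$ is \emph{trivial}.
\end{definition}

Note that a trail of a spanning fan stays in $X$ after its first edge, since it has no edge by which to return.

\begin{definition}
Let $\lambda$ be an infinite cardinal and $U\subseteq V$. A fan to $x$ is \emph{$\lambda$-thin on $U$} if every vertex of $U\sm\{x\}$ is the head of fewer than $\lambda$ of its edges. A bubble is $\lambda$-thin on $U$ if it is spanned by such a fan. We omit ``on $U$'' if $U=V$, and we omit $\lambda$ when it is clear.
\end{definition}

Applying the theorem of Aharoni and Berger \cite{ab} to the line digraph gives its edge version:

\begin{theorem}\label{menger}
For every $x\neq r$ there are an $x$-set $X$ and a set of edge-disjoint $r$--$x$ paths orthogonal to $\IN(X)$.
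\end{theorem}

The set $X$ here is a bubble. The theorem also shows that $\kappa_D(x)$ is the maximum number of edge-disjoint $r$--$x$ paths.

Next we give a form of Pym's linkage theorem \cite{pym}. The proof is a known fixed point argument (cf.\ \cite{dt}), which we include because we shall need the set $S$ that it produces. Let $\cP$ be a fan, and let $\cF$ be a set of edge-disjoint $x$-trails that may be backward-infinite. An edge is \emph{held} in a set $S\subseteq E(\cP)$ if it lies on a member of $\cF$ no later edge of which is in $S$. Call $S$ \emph{stable} if it contains the first edges of $\cP$ and, for each $e\in S$ that is not held in $S$, the edge following $e$ in $\cP$, if there is one.

\begin{lemma}\label{pym}
There is a least stable set $S$. There is a fan $\cR$ with the same first edges as $\cP$ such that $E(\cR)\subseteq S\cup E(\cF)$, and such that $\cR$ uses the last edge of every member of $\cF$ with which it shares an edge.
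\end{lemma}

\begin{proof}
An edge that is not held in a set is not held in any larger set. So we obtain the least stable set $S$ by starting with the first edges and repeatedly adding the required successors. It meets each $P\in\cP$ in an initial segment, of which only the last edge $e$ can be held. If $e$ is held, extend the segment along the member of $\cF$ containing $e$. Otherwise the segment is all of $P$. The extensions avoid $S$, and each member of $\cF$ contains at most one held edge of $S$, so we obtain a fan $\cR$. If $F\in\cF$ shares an edge with $\cR$ then it meets $S$. Its last edge in $S$ is held, and so the rest of $F$ is used.
\end{proof}

The \emph{residual digraph} $RES(\cP)$ of a fan $\cP$ is obtained from $D$ by reversing the edges of $\cP$ and then deleting all edges leaving $x$. Reversed edges keep their names.

\begin{observation}\label{res}
Let $\cP$ be a fan from $H$.
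\begin{enumerate}
\item Let $Q$ be a path in $RES(\cP)$ from $H$ to a vertex $b\notin H$, and let $\cP_0$ be the finite set of trails of $\cP$ sharing an edge with $Q$. Then $E(\cP_0)\triangle E(Q)$ contains a fan from $H$ with the same last edges as $\cP_0$, together with one further, edge-disjoint, trail from $H$ to $b$.
\item If $x$ is not reachable from $H$ in $RES(\cP)$, then the set $Y$ of unreachable vertices is a bubble. Each trail of $\cP$ enters $Y$ exactly once, and their terminal segments span $Y$.
\end{enumerate}
\end{observation}

For (1), count degrees and trace the trails backwards. For (2), note that every edge entering $Y$ is in $E(\cP)$ and no edge leaving $Y$ is.

For a subdigraph $A$ of $D$, an \emph{$A$-path} is a path between two distinct vertices of $A$ with no edge and no inner vertex in $A$. We call $A$ \emph{$\lambda$-closed} if it has at most $\lambda$ vertices and edges and, whenever there is an $A$-path from $a$ to $b$, there are more than $\lambda$ internally disjoint ones. For infinite $\lambda$, every subdigraph of size at most $\lambda$ lies in a $\lambda$-closed one. Indeed, fix for each pair $(a,b)$ a maximal set of internally disjoint $a$--$b$ paths. In $\omega$ rounds, add this set for each pair of vertices already present, provided that it has size at most $\lambda$.

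\section{Bubbles and large subdigraphs}\label{sec:bubbles}

In this section we collect the basic properties of bubbles. They are edge versions of results of Jo\'o \cite{joo}, and the first two lemmas correspond to the composition of waves in \cite{mfmc}.

\begin{lemma}\label{chain}
Let $(X_\alpha\mid\alpha\le\gamma)$ be a continuous increasing chain of $x$-sets with $X_0=\{x\}$, such that each $X_{\alpha+1}$ is a bubble in $D/X_\alpha$, spanned by $\cP_\alpha$. Then $X_\gamma$ is a bubble in $D$. It is spanned by a fan in which every edge with head in $X_{\alpha+1}\sm X_\alpha$ belongs to $\cP_\alpha$.
\end{lemma}

\begin{proof}
Let $e\in \IN(X_\gamma)$. If its head is in $X_{\alpha+1}\sm X_\alpha$, follow the trail of $\cP_\alpha$ that starts with $e$. The last edge of this trail enters $X_\alpha$, and we continue from that edge in the same way. The indices decrease, so we reach $x$. Each edge determines its predecessor, so the resulting trails are edge-disjoint.
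\end{proof}

\begin{lemma}\label{absorb}
Let $X$ be an $x$-set, and let $Y$ be a bubble for some $y\in X$, spanned by $\cP$. Then $X\cup Y$ is a bubble in $D/X$, spanned by single edges and initial segments of trails of $\cP$.
\end{lemma}

\begin{proof}
An edge entering $X\cup Y$ either has its head in $X$, or starts a trail of $\cP$, which we follow to its first vertex in $X$.
\end{proof}

\begin{corollary}\label{largest}
Let $r\in H\subseteq V\sm\{x\}$.
\begin{enumerate}
\item There is a largest bubble $X$ for $x$ disjoint from $H$. The quotient $D/X$ has no non-trivial bubble disjoint from $H$, and it has an $H$-linkage whose trails meet $H$ only at their start.
\item Every bubble that is disjoint from $H$ and $\lambda$-thin on $U$ is contained in a bubble $T$ with these two properties such that $D/T$ has no non-trivial bubble with these properties.
\end{enumerate}
\end{corollary}

\begin{proof}
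For (1), absorb all the bubbles disjoint from $H$ one at a time, using Lemmas~\ref{absorb} and~\ref{chain}. By Lemma~\ref{chain} the quotient has no non-trivial bubble of this kind. So if we identify $H$ with $r$ in $D/X$ and apply Theorem~\ref{menger}, the cut obtained consists of all edges entering $x$. For (2), extend a chain as in Lemma~\ref{chain} for as long as the quotient has a suitable bubble.
\end{proof}

We write $B_D(x)$ for the largest bubble for $x$. By the above, $|\IN(B_D(x))|=\kappa_D(x)$, and $B_D(y)\subseteq B_D(x)$ for all $y\in B_D(x)$.

\begin{definition}
Let $L$ be a spanning subdigraph of $D$. An edge of $E(D)\sm E(L)$ with head $y$ is \emph{certified} in $L$ if its tail lies in $B_L(y)$. If all edges of $E(D)\sm E(L)$ are certified, then $L$ is a \emph{certified} subdigraph of $D$.
\end{definition}

\begin{lemma}\label{cert}
Let $L$ be a spanning subdigraph of $D$ and let $B=B_L(x)$. If all edges of $E(D)\sm E(L)$ with head in $B$ are certified, then $\IN_D(B)=\IN_L(B)$ and $\kappa_D(x)=\kappa_L(x)$. In particular, a certified subdigraph is large.
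\end{lemma}

\begin{proof}
A missing edge with head $y\in B$ has its tail in $B_L(y)\subseteq B$. A linkage of $L/B$, continued along a fan spanning $B$, contains paths orthogonal to $\IN_L(B)$.
\end{proof}

If $x$ is also linked in $L$, then by Lemma~\ref{pym} the fan spanning $B$ can be chosen to use all of $\IN_L(x)$. So in a large flame obtained in this way, one set of paths witnesses both properties at $x$.

The next lemma adapts the reduction to quasi-flames in \cite{joo}.

\begin{lemma}\label{quasi}
Let $C$ be a spanning arborescence of $D$ rooted at $r$, and let $U\subseteq V\sm\{r\}$. By deleting edges outside $C$ with heads in $U$ we can obtain a digraph $G$ such that:
\begin{enumerate}
\item for each $x\in U$, every finite subset of $\IN_G(x)$ is linkable in $G$; and
\item every certified subdigraph of $G$, in particular $G$ itself, is a certified subdigraph of $D$.
\end{enumerate}
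\end{lemma}

\begin{proof}
If all the edges in question are deleted then (1) holds. By Zorn's lemma there is a maximal $G$ satisfying (1). Let $L$ be a certified subdigraph of $G$, let $e\in E(D)\sm E(G)$ have head $x$, and put $B=B_L(x)$. By maximality there is a finite $J\subseteq \IN_G(x)$ such that $J\cup\{e\}$ is not linkable in $G+e$.

Suppose that the tail of $e$ is not in $B$. Take a linkage of $L/B$. As $L/B$ has no non-trivial bubble, Observation~\ref{res}(2) shows that the tail of $e$ is reachable in the residual digraph. By Observation~\ref{res}(1), $(L+e)/B$ has a linkage. Now take a fan linking $J$ in $G$, and cut each of its trails at its last edge in $\IN_G(B)=\IN_L(B)$. The terminal segments, attached to that linkage, show that $J\cup\{e\}$ is linkable in $G+e$, a contradiction.
\end{proof}

\section{Thin bubbles: the countable case}\label{sec:count}

This section and the next are devoted to the following strengthening of ``loose implies linkable''.

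\begin{theorem}\label{thin}
Let $\lambda$ be an infinite regular cardinal and let $|\IN(x)|\le\lambda$. If there is no non-trivial $\lambda$-thin bubble for $x$, then $x$ is linked.
\end{theorem}

Edges leaving $x$ play no role in the statement, so in both sections we assume that there are none.

\begin{lemma}\label{small}
It suffices to prove Theorem~\ref{thin} for digraphs with at most $\lambda$ vertices and edges.
\end{lemma}

\begin{proof}
Let $A$ be a $\lambda$-closed subdigraph containing $r$, $x$ and $\IN(x)$. Form $A^*$ from $A$ by adding $\lambda$ new edges from $a$ to $b$ whenever there is an $A$-path from $a$ to $b$. The new edges can be represented by distinct, internally disjoint $A$-paths. So a linkage in $A^*$ yields one in $D$.

Now let $X^*$ be a non-trivial thin bubble in $A^*$. No new edge has head $x$, so by thinness no new edge enters $X^*$. Obtain $X$ by adding to $X^*$ those vertices outside $A$ that cannot be reached from $V(A)\sm X^*$ by a path with no other vertex in $A$. An edge outside $A$ that entered $X$ would end an $A$-path from $V(A)\sm X^*$ to $X^*$. Hence $\IN_D(X)=\IN_{A^*}(X^*)$, and a thin fan spanning $X^*$ yields a thin fan spanning $X$.
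\end{proof}

For the rest of this section $\lambda=\aleph_0$ and $D$ is countable. Call a set $H$ with $r\in H\subseteq V\sm\{x\}$ \emph{ample} if every non-trivial bubble meets it. By Corollary~\ref{largest} there is then an $H$-linkage.

Given an ample $H$, call a finite edge set $Z$ \emph{safe} if $D-Z$ has an $H$-linkage. Let $H'$ be the set of those $h\in H$ for which every safe $Z$ is disjoint from some $r$--$h$ trail $P$ such that $Z\cup E(P)$ is safe. Note that $r\in H'$.

\begin{lemma}\label{poor}
Let $H$ be ample, let $h\in H\sm H'$, and let $\cS$ be a fan from $H$ using all but finitely many edges of $\IN(x)$. Then only finitely many trails of $\cS$ start in $H'$ and enter $h$.
\end{lemma}

\begin{proof}
Suppose otherwise, and let the safe set $Z$ witness that $h\notin H'$. Discard the trails that meet $Z$, and work in $D-Z$. Cut at $h$ the trails that start in $H'$ and enter $h$. We keep their terminal segments in $\cS$, and call their initial segments \emph{spare}. There are infinitely many spare trails.

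As long as $x$ is reachable from $H$ in $RES(\cS)$, augment $\cS$ by Observation~\ref{res}(1), and discard the finitely many spare trails that share an edge with the augmenting path. This stops after finitely many steps. Let $Y$ be the bubble now given by Observation~\ref{res}(2). The remaining spare trails avoid $Y$.

Take an $H$-linkage of $D-Z$ and cut each of its trails at its last edge in $\IN(Y)$. Attach the terminal segments to the corresponding initial segments of $\cS$. The result is an $H$-linkage of $D-Z$ that is edge-disjoint from the spare trails. Thus $Z\cup E(P)$ is safe for a spare trail $P$. As $P$ starts in $H'$, it can be extended back to $r$ keeping this set safe. This contradicts the choice of $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin} for $\lambda=\aleph_0$]
Suppose first that $H'=H$ for some ample $H$. We link the edges of $\IN(x)$ one at a time, keeping the set $Z$ of used edges safe. For the next edge, take its trail in an $H$-linkage of $D-Z$, add this trail to $Z$, and extend it back to $r$ by the definition of $H'$. This produces a linkage.

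So assume that there is no such $H$. Starting with the ample set $H_0=V\sm\{x\}$, put $H_{\beta+1}=H_\beta'$ and take intersections at limits, until we first reach a set $H_\alpha$ that is not ample. Let $X$ be the largest bubble disjoint from $H_\alpha$. It is non-trivial, and we shall obtain a contradiction by showing that it is thin. This is clear if $\IN(X)=\emptyset$. Otherwise list $X\sm\{x\}$ as $h_1,h_2,\dots$ and $\IN(X)$ as $e_1,e_2,\dots$, with repetitions if necessary. Define $\beta_i<\alpha$ by $h_i\in H_{\beta_i}\sm H_{\beta_i+1}$.

We construct fans $\cP_n$ spanning $X$ and finite sets $\cC_n\subseteq\cP_n$, with $\emptyset=\cC_0\subseteq\cC_1\subseteq\cdots$, such that $\cC_n$ contains every trail of $\cP_n$ that starts with one of $e_1,\dots,e_n$ or enters one of $h_1,\dots,h_n$. Then $\bigcup_n\cC_n$ is a thin fan spanning $X$.

Let $\cP_0$ be any spanning fan. Given $\cP_n$ and $\cC_n$, let $\beta=\max(\beta_1,\dots,\beta_{n+1})$, and take an $H_\beta$-linkage whose trails meet $H_\beta$ only at their start. For $i\le n$, only finitely many of its trails enter $h_i$. Indeed, none does if $\beta_i=\beta$, and otherwise Lemma~\ref{poor} applies. Discard these trails and those sharing an edge with $\cC_n$, and call the remaining fan $\cF$. Apply Lemma~\ref{pym} to $\cP_n\sm\cC_n$ and $\cF$ to obtain $\cR$, and put $\cP_{n+1}=\cC_n\cup\cR$. No trail of $\cR$ enters any of $h_1,\dots,h_n$.

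Extend the trails of $\cR$ backwards along an $H_\alpha$-linkage of $D/X$. The trails of $\cF$ sharing no edge with $\cR$ contain no edge of $\IN(X)$, so they lie inside $X$. Together with the extended trails they form a fan from $H_\beta$ that uses all but finitely many edges of $\IN(x)$. By Lemma~\ref{poor}, applied to $H_{\beta_{n+1}}$, only finitely many trails of $\cR$ enter $h_{n+1}$. So $\cC_{n+1}$ can be chosen as required.
\end{proof}

\section{Thin bubbles: the uncountable case}\label{sec:uncount}

In this section $\lambda$ is regular and uncountable, and $D$ has at most $\lambda$ vertices and edges. A set is \emph{small}, or has \emph{few} elements, if its size is less than $\lambda$. For a fan $\cQ$, an edge set is \emph{$\cQ$-closed} if it contains every trail of $\cQ$ that it meets.

\begin{definition}
A \emph{near-bubble} is an $x$-set $X$ together with a fan whose first edges are all but few of the edges of $\IN(X)$, and whose trails stay in $X$ after their first edge. It is \emph{thin} if the fan is.
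\end{definition}

Thus the near-bubbles are the bubbles of the digraphs $D-Z$ with $Z$ small. The next two lemmas are in the spirit of the ladders and popular vertices of \cite{ans,ab}.

\begin{lemma}\label{surplus}
Let $X$ be a near-bubble whose fan $\cQ$ misses $\lambda$ edges of $\IN(x)$. Then $X$ contains a non-trivial bubble.
\end{lemma}

\begin{proof}
Let $S=\IN(X)\sm E(\cQ)$, let $\theta=|S|+\aleph_0<\lambda$, and let $R$ be the subdigraph of $RES(\cQ)$ induced on $X$. Call a pair $(a,b)$ of distinct vertices \emph{popular} if $R$ has more than $\theta$ edge-disjoint $a$--$b$ paths.

Closing off in $\omega$ rounds, we find a $\cQ$-closed set $Z\supseteq S$ of at most $\theta$ edges with heads in $X$ that has the following property. Let $A$ consist of $x$ and the vertices of $X$ incident with $Z$. Then any two distinct $a,b\in A$ for which $R-Z$ has an $a$--$b$ path form a popular pair.

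Form a digraph on $A\cup\{r\}$ from the edges of $Z$, moving tails outside $X$ to $r$, and add $\theta^+$ \emph{new} edges from $a$ to $b$ for each popular pair in $A$. By Theorem~\ref{menger} this digraph has a bubble $Y^*$, spanned by a fan $\cP$, with at most $\theta$ entering edges. No new edge enters $Y^*$. Let $Y$ be the set of vertices of $X$ not reachable from $A\sm Y^*$ in $R-Z$. Then $Y\cap A=Y^*$.

Every edge outside $Z$ that enters $Y$ lies on $\cQ$, and no trail of $\cQ$ outside $Z$ leaves $Y$. Let $\cQ'$ consist of the terminal segments of these trails, from the edges by which they enter $Y$. Then $\cP\cup\cQ'$ would span $Y$, were it not for the new edges in $\cP$.

For each of these at most $\theta$ new edges, say from $a$ to $b$, choose an $a$--$b$ path in $R-Z$. By popularity we can make these paths edge-disjoint, with no trail of $\cQ$ sharing edges with two of them. They lie in $Y$, since $b\in Y$. For $P\in\cP$, take the old edges of $P$, and add the symmetric difference between the paths chosen for $P$ and the trails of $\cQ'$ sharing an edge with them. In this finite edge set, in-degree equals out-degree at every vertex of $Y\sm\{x\}$. So it contains a fan with the same first edges as $P$ and those trails. Making this replacement for every $P$ gives a fan in $D$ spanning $Y$.

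Finally, take an edge of $\IN(x)$ outside $E(\cQ)\cup Z$. Its tail is in $X$ because $S\subseteq Z$, and hence in $Y$ because $x\in Y$. So $Y$ is non-trivial.
\end{proof}

From now on let $N$ be the union of all thin near-bubbles, and let $H=V\sm N$. Then $r\in H$ and $x\in N$.

\begin{lemma}\label{thinning}
Let $Z$ be a small edge set. Every bubble $X$ of $D-Z$ that is thin on $H$ is contained in a thin bubble of $D-Z$.
\end{lemma}

\begin{proof}
Deleting $Z$ does not change $N$, so assume that $Z=\emptyset$. Replace $X$ by the largest bubble of $D/X$ contained in $X\cup N$. By Lemma~\ref{chain} it is still spanned by a fan $\cP$ that is thin on $H$, and now
\begin{equation}\label{loose}
D/X\text{ has no non-trivial bubble contained in }X\cup N.
\end{equation}
We show that this $X$ is thin.

We first glue the fans of the near-bubbles together. Write $N=\bigcup_{\alpha<\lambda}Y_\alpha$, where $Y_\alpha$ is a near-bubble with a thin fan $\cQ_\alpha$, and put $T_\alpha=\{x\}\cup\bigcup_{\beta<\alpha}Y_\beta$. Consider the edges entering $T_{\alpha+1}$ whose heads are not in $T_\alpha$. All but few of them start a trail of $\cQ_\alpha$; call the others \emph{dead}. Cut each of these trails at its first vertex in $T_\alpha$, and call its initial segment a \emph{piece}. The inner vertices of these pieces lie in $T_{\alpha+1}\sm T_\alpha$. Hence every edge has at most one successor and at most one predecessor in all the pieces together.

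Let $F$ be the set of edges from which taking successors, zero or more times, leads to an edge with head $x$. Then $F$ splits into finite or backward-infinite $x$-trails, which we call \emph{threads}. They have the following properties.
\begin{enumerate}
\item[(a)] Every vertex other than $x$ is the head of few edges of $F$.
\item[(b)] No thread leaves any set $T_\alpha$.
\item[(c)] For each $\alpha<\lambda$, all but few edges of $\IN(T_\alpha)$ lie in $F$.
\end{enumerate}
The first two are immediate. For (c), taking successors from an edge of $\IN(T_\alpha)$ leads in finitely many steps to $x$ or to a dead edge with head in $T_\alpha$. Different edges of $\IN(T_\alpha)$ lead to different dead edges, and there are few of these since $\lambda$ is regular.

Apply Lemma~\ref{pym} to $\cP$ and the threads, obtaining $S$ and a fan $\cR$ spanning $X$. By (a), $\cR$ is thin on $H$. It remains to show, for each $T=T_\alpha$, that few edges of $S\sm F$ have their head in $T$.

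On each thread that contains an edge of $\IN(T)$, \emph{mark} the first edge with head in $X\cap T$. We claim that all but few edges entering $X\cap T$ are marked. For those with tail outside $T$ this follows from (b) and (c). For the others, note that $X\cup T$ is a near-bubble in $D/X$: an entering edge with head in $X$ is a trail by itself, and all but few of the remaining ones can be followed along their threads up to the marked edge. By \eqref{loose} and Lemma~\ref{surplus}, this fan misses few edges of $\IN(X)$. So all but few edges from $T\sm X$ to $X$ are marked, and the claim follows.

For $P\in\cP$ let $e_P$ be its first edge with head in $T$. This edge enters $X\cap T$. Let $\cP_0$ be the least subset of $\cP$ that contains every $P$ with $e_P$ unmarked and has the following property: if a thread shares an edge with a member of $\cP_0$, then all trails of $\cP$ sharing an edge with that thread are in $\cP_0$. Since threads are countable, $\cP_0$ is small.

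Let $S'$ consist of $E(\cP_0)$ and, for each $P\notin\cP_0$, the edges of $P$ up to and including $e_P$. For such a $P$, the thread containing $e_P$ avoids $E(\cP_0)$, and its later edges have their heads in $T$. Such an edge could lie in $S'$ only by being a second marked edge on this thread. So $e_P$ is held in $S'$. Hence $S'$ is stable, and $S\subseteq S'$. Thus every edge of $S\sm F$ with head in $T$ lies in the small set $E(\cP_0)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin} for uncountable $\lambda$]
By the hypothesis and Lemma~\ref{thinning},
\begin{equation}\label{triv}
\text{every bubble that is thin on $H$ is trivial.}
\end{equation}
In particular, Corollary~\ref{largest} gives an $H$-linkage $\cQ$. For $a,h\in H$, an \emph{$(a,h)$-patch} is a countable $\cQ$-closed edge set $C$ that contains an $a$--$h$ trail and, edge-disjoint from it, a fan from $H$ using all of $\IN(x)\cap C$. Let $H'$ be the set of those $h\in H$ for which every small edge set is disjoint from some $(r,h)$-patch. The empty patch shows that $r\in H'$.

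\begin{assertion}\label{ass}
Let $h\in H\sm H'$ and let $\cS$ be an $H$-linkage. There is a small $\cS$-closed edge set $Z$ such that:
\begin{enumerate}
\item $Z$ contains every trail of $\cS$ that starts in $H'$ and enters $h$; and
\item if $\cS$ is a fan from $H'$, then $h$ is not reachable from $H'$ in $RES(\cS)-Z$.
\end{enumerate}
\end{assertion}

\begin{proof}
Let $Z$ be a small set meeting all $(r,h)$-patches, enlarged so as to be $\cQ$-closed and $\cS$-closed. It meets every $(a,h)$-patch $C$ with $a\in H'$, for otherwise we could add to $C$ an $(r,a)$-patch disjoint from $Z\cup C$.

Every finite edge set disjoint from $Z$ lies in a countable set $C$, disjoint from $Z$, that is $\cQ$-closed and $\cS$-closed. If the finite set is a trail violating (1), then cutting it at $h$ shows that $C$ is an $(a,h)$-patch with $a\in H'$. If it is a path violating (2), the same follows from Observation~\ref{res}(1).
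\end{proof}

Let $X$ be the largest bubble disjoint from $H'$. Apply Lemma~\ref{pym} to a fan spanning $X$ and to $\cQ$, obtaining $\cR$. Extend $\cR$ backwards along an $H'$-linkage of $D/X$, and add the trails of $\cQ$ that share no edge with $\cR$, which lie inside $X$. This gives an $H$-linkage. By Assertion~\ref{ass}(1), $\cR$ is thin on $H$. So $X$ is trivial by \eqref{triv}.

Hence there is an $H'$-linkage $\cS$ whose trails meet $H'$ only at their start. By Assertion~\ref{ass}(1) it is thin on $H$. Suppose that $h\in H\sm H'$, and take $Z$ as in the assertion. By Observation~\ref{res}(2), applied in $D-Z$, the vertex $h$ lies in a bubble of $D-Z$ that is thin on $H$. Then $h\in N$ by Lemma~\ref{thinning}, a contradiction. Thus $H'=H$.

Now treat the edges of $\IN(x)$ in a sequence of length at most $\lambda$. We maintain a small $\cQ$-closed set $Z$ and an $H$-linkage that agrees with $\cQ$ outside $Z$ and whose other trails lie in $Z$. For the next edge, add its current trail to $Z$, and let $h$ be the start of this trail. Take an $(r,h)$-patch $C$ disjoint from $Z$. Use it to extend the trail back to $r$, replace the trails of $\cQ$ inside $C$ by the fan of the patch, and add $C$ to $Z$. The trail of each edge is replaced at most once and extended once, so the process produces a linkage.
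\end{proof}

\section{Vertices of equal connectivity}\label{sec:level}

Our aim in this section is to prove:

\begin{theorem}\label{level}
Let $\mu=\aleph_n$ with $n$ finite, and let $D$ have at most $\mu$ vertices and edges. Let $C$ be a spanning arborescence of $D$ rooted at $r$, and let $U$ be a set of vertices of connectivity $\mu$. By deleting edges outside $C$ with heads in $U$ we can obtain a certified subdigraph in which every vertex of $U$ is linked.
\end{theorem}

We keep this notation throughout the section. A path that links an edge into $x$ cannot pass through $x$ earlier, so we have to control connectivities in $D-x$. For $x\in U$ let
\[
W_x=\{v\in V\sm\{r,x\}\mid \kappa_{D-x}(v)<\mu\},\qquad H_x=V\sm(W_x\cup\{x\}).
\]

\begin{lemma}\label{order}
Suppose that $\mu$ is uncountable. If $x,h\in U$ and $h\in W_x$, then $W_h\subseteq W_x$. Moreover, $U$ has a well-ordering of type at most $\mu$ in which every $x$ precedes all vertices of $W_x\cap U$.
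\end{lemma}

\begin{proof}
In any set of edge-disjoint paths from $r$ that do not have $x$ as an inner vertex, fewer than $\mu$ visit $h$. So neither $x$ nor any vertex of $H_x$ lies in $W_h$. This proves the first statement, and shows that ``$h\in W_x$'' defines a strict partial order $x\prec h$ on $U$.

Fix $\mu$ edge-disjoint $r$--$h$ paths. Each $x\prec h$ is avoided by fewer than $\mu$ of them. If $h$ had infinitely many predecessors then, as $\mu$ is regular and uncountable, one of these paths would contain infinitely many vertices. So $h$ has finitely many predecessors. Enumerate $U$ in type at most $\mu$, and move in front of each vertex its predecessors that are not yet listed, in an order compatible with $\prec$.
\end{proof}

\begin{lemma}\label{preserve}
Let $L$ be obtained from $D$ by deleting edges with heads in $U$. Suppose that each $h\in U$ has a bubble $T_h$ in $L$ that is $\mu$-thin on $U$ and contains the tails of the deleted edges entering $h$. Then for every $x\in U$:
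\begin{enumerate}
\item $\kappa_{L-x}(v)=\mu$ for all $v\in H_x\sm\{r\}$; and
\item every finite $J\subseteq \IN_L(x)$ that is linkable in $D$ is linkable in $L$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $h\in U\sm\{x\}$. By Lemma~\ref{cert}, $\kappa_L(h)=\mu$. Take $\mu$ edge-disjoint $r$--$h$ paths in $L$, follow each until it first enters $T_h$, and continue along the thin fan. If $x\in T_h$, then fewer than $\mu$ of the resulting trails visit $x$. Hence
\begin{equation}\label{out}
\kappa_{L-x}(h)<\mu\quad\text{implies}\quad x\notin T_h.
\end{equation}

For (1), suppose that $\kappa_{L-x}(v)<\mu$. Every $h\in U\cap B_{L-x}(v)$ satisfies the premise of \eqref{out}, so $T_h$ is a bubble in $L-x$. Lemma~\ref{cert}, applied to $L-x$ and $D-x$, gives $v\in W_x$.

For (2), obtain $L^J$ and $D^J$ by deleting the edges outside $J$ that enter $x$. Only finitely many edges of $L^J$ enter $B_{L^J}(x)$. So every $h\in U\sm\{x\}$ in this set satisfies the premise of \eqref{out}, and $T_h$ is a bubble in $L^J$. By Lemma~\ref{cert}, $\kappa_{L^J}(x)=\kappa_{D^J}(x)=|J|$.
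\end{proof}

\begin{proof}[Proof of Theorem~\ref{level}]
By Lemmas~\ref{quasi} and~\ref{cert} we may assume that for each $x\in U$ all finite subsets of $\IN(x)$ are linkable in $D$. Well-order $U$ in type at most $\mu$, using Lemma~\ref{order} if $\mu$ is uncountable.

We delete edges in $n+1$ phases, one for each $\lambda=\aleph_0,\aleph_1,\dots,\mu$. In each phase the vertices of $U$ take turns in the chosen order. Put $H_x^\lambda=H_x$ if $\lambda<\mu$, and $H_x^\mu=\{r\}$. Throughout phase $\lambda$, every $x\in U$ will have a bubble $T_x$ in the current digraph, spanned by a fan $\cP_x$, such that
\begin{itemize}
\item $T_x$ is disjoint from $H_x^\lambda$, and $\cP_x$ is $\lambda$-thin on $U$;
\item $\cP_x$ uses all the remaining edges entering $x$, and $T_x$ contains the tails of all the deleted ones.
\end{itemize}
Initially $T_x=\{x\}$. These conditions ensure that the current digraph is certified and that Lemma~\ref{preserve} applies to it. In particular, any fan of fewer than $\mu$ trails from $H_x$ to $x$ can be greedily extended to a fan from $r$. We shall show that
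\begin{equation}\label{goal}
\text{after phase $\lambda$, any set of at most $\lambda$ edges entering a vertex $x\in U$ is linkable.}
\end{equation}
For $\lambda=\mu$ this proves the theorem.

Consider the turn of $x$ in phase $\lambda$, and let $L$ be the current digraph. Let $J$ be the set of edges entering $x$ that lie in $C$ or in some $\cP_h$ with $h\ne x$. If $h$ comes after $x$ then $T_h\subseteq W_h\cup\{h\}$, with $T_h=\{h\}$ in the first phase, so $\cP_h$ does not contribute. If $\lambda<\mu$, only the finitely many $h$ with $x\in W_h$ contribute. If $\lambda=\mu$, there are fewer than $\lambda$ earlier vertices. By thinness and regularity, $|J|<\lambda$ in both cases.

The set $J$ is linkable in $L$. For $\lambda=\aleph_0$ this is Lemma~\ref{preserve}(2). Otherwise $J$ was linkable at the end of the previous phase, by \eqref{goal}. Cut the trails of a fan witnessing this at their last vertices in $H_x$. The edges of the terminal segments have their heads in $W_x\cup\{x\}$, and no such vertex has had its turn in this phase. So these segments lie in $L$, where they can be extended back to $r$.

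By Corollary~\ref{largest}(2), enlarge $T_x$ to a bubble that is disjoint from $H_x^\lambda$ and $\lambda$-thin on $U$, and such that
\begin{equation}\label{max}
L/T_x\text{ has no non-trivial bubble disjoint from $H_x^\lambda$ and $\lambda$-thin on $U$.}
\end{equation}
Apply Lemma~\ref{pym} to its fan and to a fan linking $J$, and let the result be the new $\cP_x$. Each trail linking $J$ contains an edge of $\IN(T_x)$, so $\cP_x$ uses all of $J$. The fan linking $J$ has fewer than $\lambda$ edges, so $\cP_x$ is still $\lambda$-thin on $U$. Delete the edges entering $x$ that are not used by $\cP_x$. Their tails lie in $T_x$. By the choice of $J$, neither $C$ nor any other fan loses an edge. Hence our conditions are preserved, also at limit steps.

It remains to prove \eqref{goal}. Let $L'$ be the digraph at the end of the phase, and let $I\subseteq \IN_{L'}(x)$ with $|I|\le\lambda$. Let $I'$ be the set of first edges of the trails of $\cP_x$ that end with an edge of $I$. It suffices to find in $L'/T_x$ a fan from $H^\lambda_x$ whose set of last edges is $I'$. Suppose that there is none. In $L'/T_x$, identify $H_x^\lambda$ with $r$, delete the edges outside $I'$ that enter $x$, and apply Theorem~\ref{thin}. We obtain a non-trivial $\lambda$-thin bubble $X$ disjoint from $H_x^\lambda$. Adding single edges to its fan shows that $X$ is also a $\lambda$-thin bubble of $L'/T_x$.

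As long as there is some $h\in U\cap(X\sm T_x)$ with $T_h\not\subseteq X$, add $T_h$ to $X$, taking unions at limits. By Lemmas~\ref{absorb} and~\ref{chain}, the final set $X^*$ is a bubble of $L'/T_x$ that is $\lambda$-thin on $U$. It is disjoint from $H_x^\lambda$, since for $\lambda<\mu$ each added set satisfies $T_h\subseteq W_h\cup\{h\}\subseteq W_x$.

Finally, compare $L'$ with the digraph $L$ at the turn of $x$. All edges of $L$ entering $T_x$ lie in $\cP_x$, and hence in $L'$. An edge of $E(L)\sm E(L')$ with head $h\in X^*\sm T_x$ has its tail in $T_h\subseteq X^*$. So $X^*$ is also a bubble of $L/T_x$, with the same fan. This contradicts \eqref{max}.
\end{proof}

\section{Large flames}\label{sec:main}

To apply Theorem~\ref{level} inside a digraph of arbitrary size, we must certify the deletion of all but $\mu$ of the edges entering a vertex of connectivity $\mu$. The following lemma does so by reserving internally disjoint paths, which an arborescence can protect.

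\begin{lemma}\label{reserve}
Let $\mu$ be infinite, let $\kappa_D(x)\le\mu$, and let $A$ be a $\mu$-closed subdigraph of $D$ containing $r$ and $x$. Let $P$ be the set of starting vertices of the $A$-paths that end at $x$. For each $h\in P$ reserve $\mu$ such paths from $h$, all the reserved paths being internally disjoint. Let $L$ be a spanning subdigraph of $D$ such that
\begin{enumerate}
\item every vertex of $P$ has in-degree at most $\mu$ in $L$; and
\item $L$ contains each reserved path up to its first vertex in $B_L(x)$.
\end{enumerate}
Then the tail of every edge of $\IN_D(x)\sm E(A)$ lies in $B_L(x)$.
\end{lemma}

\begin{proof}
Put $B=B_L(x)$. Since $\kappa_D(x)\le\mu$, we have $r\notin P$. Let $W$ be the set of vertices not reachable from $r$ in $L-(B\cup P)$, so that $B\cup P\subseteq W$. If $u$ is an inner vertex of an $A$-path ending at $x$, then the last vertex in $A$ of any $r$--$u$ path lies in $P\cup\{x\}$, and so $u\in W$. Thus $W$ contains all the reserved paths and all the tails in question.

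Every edge of $L$ entering $W$ has its head in $B\cup P$. By (1) and (2), those with head in $P\sm B$ can be continued to $B$ along distinct reserved paths. So $W$ is a bubble of $L/B$, and therefore $W=B$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that every vertex is reachable from $r$. Indeed, unreachable vertices can be left isolated, and added to the $x$-set of every cut. Write $\kappa=\kappa_D$.

We delete edges by transfinite recursion, declaring more and more vertices \emph{finished}. Edges entering a vertex are deleted only at the step at which it becomes finished. For every finished $x$ we shall have, in the current digraph:
\begin{enumerate}
\item[(a)] a bubble for $x$ that contains the tails of all deleted edges entering $x$, together with a spanning fan;
\item[(b)] a fan of at most $\kappa(x)$ trails that uses all edges entering $x$, each trail starting at $r$ or at a vertex whose connectivity is infinite and greater than $\kappa(x)$.
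\end{enumerate}
All edges of these two fans will have finished heads, so that (a) and (b) persist at all later steps, including limits. By (a) the current digraph is always certified, and so its connectivities are given by $\kappa$.

In the first step, apply Lemma~\ref{quasi} to any spanning arborescence and the set $U$ of vertices of finite connectivity, and declare $U$ finished. For $x\in U$ the largest bubble is contained in $U$, which gives (a). The in-degree of $x$ is now at most $\kappa(x)$, so $x$ is linked. Cutting the trails of a linkage at their last vertices outside $U$ gives (b).

In a general step, let $L$ be the current digraph, and let $v\neq r$ be an unfinished vertex of least connectivity $\mu$. We stop if there is no such vertex or if $\mu\ge\aleph_\omega$. Obtain $L^*$ from $L$ by identifying all vertices of connectivity greater than $\mu$ with $r$. The remaining vertices keep their connectivities, and the finished ones have in-degree at most $\mu$.

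Call a subdigraph of $L^*$ containing $r$ \emph{full} if it is $\mu$-closed and, for each of its vertices $w\neq r$, it contains $\kappa(w)$ edge-disjoint $r$--$w$ paths, and also all edges entering $w$ if $w$ is finished. Closing off in $\omega$ rounds shows that every subdigraph of size at most $\mu$ lies in a full one.

We choose full subdigraphs $G_0\subseteq G_1\subseteq\cdots$, with $v\in G_0$, and spanning arborescences $C_0\subseteq C_1\subseteq\cdots$ of them. Given $G_k$, reserve paths as in Lemma~\ref{reserve}, with $A=G_k$, for every unfinished $x\neq r$ that first appears in $G_k$. As $G_k$ is $\mu$-closed, all these paths can be chosen internally disjoint. Let $G_{k+1}$ be a full subdigraph containing $G_k$ and these paths. Extend $C_k$ first by the reserved paths without their last edges, and then to a spanning arborescence $C_{k+1}$ of $G_{k+1}$.

Let $G=\bigcup_k G_k$ and $C=\bigcup_k C_k$, and let $U$ be the set of unfinished vertices of $G-r$. These have connectivity $\mu$ in $G$. Let $K$ be the subdigraph of $G$ given by Theorem~\ref{level}. Delete from $L$, and from $L^*$, all edges with head in $U$ that are not in $K$, and declare $U$ finished.

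After this deletion, every edge entering a vertex of $G-r$ lies in $K$. So the bubbles of $K$ are bubbles of $L^*$ and of $L$, and the deleted edges of $G$ are certified. Consider a path reserved for $x\in U$. All its edges but the last are in $C$, and its last edge is either present or certified. Hence Lemma~\ref{reserve} certifies the deleted edges outside $G$. Thus the largest bubble for $x$ in $L^*$ satisfies (a). Tracing a spanning fan backwards from $x$ shows that all its edges have their heads in $G-r$, and these vertices are finished. A linkage for $x$ in $K$ gives (b). This completes the step.

The final digraph is certified, and hence large by Lemma~\ref{cert}. Every vertex $x$ with $\kappa(x)<\aleph_\omega$ is finished. Extend the trails in (b) back to $r$ one at a time, each time avoiding the edges of the fan and of the earlier extensions. This is possible because the number of edges to be avoided is finite or at most $\kappa(x)$, and so is less than the connectivity of the starting vertex. The extensions do not visit $x$, since the fan uses all edges entering $x$. Hence $x$ is linked.
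\end{proof}

The bound $\aleph_\omega$ is needed only in Theorem~\ref{level}. There the count of the set $J$ and the appeal to Theorem~\ref{thin} require $\lambda$ to be regular, and each phase after the first relies on an immediately preceding one. A proof of Theorem~\ref{level} for all infinite $\mu$ would, by the argument of this section, prove Conjecture~\ref{conj} in full.

\end{document}
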